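# Robust avoidance of planks and a plank theorem for lattice points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball's plank theorem finds a point of a symmetric convex body outside any family of planks of total relative width less than one. It does not control how the planks crowd around that point, and it does not produce a lattice point.

We strengthen it in both respects. In every real normed space, the point can be chosen so that the defining functionals, divided by the distances to their planks, satisfy a square-sum inequality. The constant depends neither on the dimension nor on the number of planks. The result contains Ball's theorem with its sharp constant and, up to a factor $2$, extends the strong polarization inequality to non-centred hyperplanes and to $L_p$.

Combined with the Komlós theorem, it gives a plank theorem for lattices. If $m$ planks cover the lattice points of a symmetric body in $\mathbb R^n$, their relative widths sum to more than $1-(16m+n)\lambda_n$, where $\lambda_n$ is the last successive minimum. Both error terms have the optimal order.

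## 1 Introduction

A plank theorem locates a point that is far from many hyperplanes at once. In discrete problems that point is only an intermediate object: it still has to be rounded, and the rounded point must also miss every plank. This is how Bang's lemma enters several lower bounds for slicing the edges of the hypercube [18, 19]. The cost of rounding depends on the number of nearby planks and on their directions, and the classical theorems give no information on either.

### Avoidance and robust avoidance

Let $X$ be a real normed space and let $f_1,\dots,f_m\in X^*$ have norm one. For $b_i\in\mathbb R$ and $r_i\ge0$, set
$$
P_i=\{x:|f_i(x)-b_i|\le r_i\},\qquad d_i(x)=|f_i(x)-b_i|-r_i .
$$
The plank $P_i$ has *relative width* $r_i$ with respect to the unit ball. For $x\notin P_i$, the number $d_i(x)$ is the distance from $x$ to $P_i$.

A point $x$ outside the planks avoids them with margins $w_i>0$ if $d_i(x)\ge w_i$ for all $i$. Equivalently,
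$$
\max_{i\le m}\left(\frac{w_if_i(y)}{d_i(x)}\right)^2\le\|y\|^2\qquad\text{for every }y\in X. \tag{1.1}
$$
We say that $x$ avoids them *robustly* if the maximum can be replaced by a sum:
$$
\sum_{i=1}^m\left(\frac{w_if_i(y)}{d_i(x)}\right)^2\le\|y\|^2\qquad\text{for every }y\in X. \tag{1.2}
$$
Under (1.2), many planks may pass close to $x$, but no single direction leads quickly towards many of them. Deducing (1.2) from (1.1) costs a factor $\sqrt m$ in the margins.

**Question 1.1.**

(a) Can planks be avoided robustly at essentially the same price as they can be avoided?

(b) Can the point be taken in a prescribed lattice, at an extra price of a bounded number of lattice steps per plank?

The following special case already contains the difficulty in (b).

**Example 1.2.** Let $a_1,\dots,a_m\in\mathbb R^n$ be nonzero. We seek a short *integer* vector $z$ with
$$
|\langle a_i,z\rangle-b_i|>\|a_i\|_\infty\qquad(1\le i\le m). \tag{1.3}
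$$
Geometrically, none of the $2n$ lattice edges at $z$ may meet any of the hyperplanes $\langle a_i,\cdot\rangle=b_i$.

Ball's theorem in $\ell_1^n$ gives a *real* solution of $\ell_1$-norm $O(m)$. Rounding it to the nearest lattice point can change each linear form by far more than its margin.

We answer both parts of Question 1.1 affirmatively.

> - Robust avoidance costs only a factor $2$ in the margins, and nothing in the widths.
> - The point can be found by maximizing one smooth function. Inequality (1.2) is the second-order condition at the maximum.
> - A point satisfying (1.2) can be rounded to a lattice with no logarithmic loss.

We do not know of a place where Question 1.1 is posed in this form. It arises from the rounding step in the slicing problem, and our results do not settle the slicing conjecture for the cube itself (see Section 5.2).

### 1.1 Two known plank theorems

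Bang [4] solved Tarski's plank problem, and Ball extended his theorem to all norms. A short proof of the extension is given in [1].

**Theorem 1.3** ([2]). *If $X$ is finite dimensional, there is $x$ with $\|x\|\le\sum_ir_i$ and $|f_i(x)-b_i|\ge r_i$ for every $i$.*

Applied to the widths $r_i+w_i$, this gives (1.1) at a point of norm at most $\sum_i(r_i+w_i)$.

The closest result we know that involves a square sum is the strong polarization inequality. It was proved by Martínez and Ortega-Moreno [15], and with weights by Galicer, Ortega-Moreno and Pinasco.

**Theorem 1.4** ([11]). *Let $v_1,\dots,v_m$ be unit vectors in a real Hilbert space, and let $w_i>0$ sum to one. There is a unit vector $x$ with $\sum_i w_i^2/\langle v_i,x\rangle^2\le1$.*

Theorem 1.3 allows any norm and any offsets, but treats the planks one at a time. Theorem 1.4 treats them jointly, but needs a Euclidean norm and hyperplanes through the origin. Example 1.2 requires both kinds of generality.

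#### Example 1.2 revisited

The rounding in [18, version 1, Lemma 2] uses Banaszczyk's theorem [6] and loses the square root of a logarithm. Section 5.1 shows that this loss is unavoidable if only the margins of the real point are known. With (1.2) it disappears.

**Theorem 1.5.** *Let $a_1,\dots,a_m\in\mathbb R^n$ be nonzero, and let $b_i\in\mathbb R$ and $r_i\ge0$. There is $z\in\mathbb Z^n$ with at most $m$ nonzero coordinates such that*
$$
\|z\|_1<\sum_{i=1}^m r_i+17m\qquad\text{and}\qquad|\langle a_i,z\rangle-b_i|>r_i\|a_i\|_\infty\quad(1\le i\le m).
$$

In particular, (1.3) has an integer solution with $\|z\|_1<18m$. The case $n=1$ shows that the coefficient $1$ of $\sum_i r_i$ is sharp and that an additive term of order $m$ is necessary.

### 1.2 Robust avoidance

Our main result is stronger than (1.2), because its right-hand side is a Euclidean form that does not depend on the offsets.

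**Theorem 1.6.** *Let $X$ be a real normed space, let $f_1,\dots,f_m\in X^*$ have norm one, and let $r_i\ge0$ and $w_i>0$. There is a finitely supported probability measure $\mu$ on $B_{X^*}$ with the following property. For all $b_1,\dots,b_m\in\mathbb R$ there is $x\in X$ with*
$$
\|x\|<\sum_{i=1}^m(r_i+2w_i),\qquad d_i(x)\ge w_i\quad(1\le i\le m),
$$
*such that for every $y\in X$,*
$$
\sum_{i=1}^m\left(\frac{w_if_i(y)}{d_i(x)}\right)^2\le\int g(y)^2\,d\mu(g)\le\|y\|^2. \tag{1.4}
$$

Thus the operator $y\mapsto(w_if_i(y)/d_i(x))_{i\le m}$ from $X$ to $\ell_2^m$ has $2$-summing norm at most one, and $\mu$ is a Pietsch measure for it (see [10]). Letting $w_i\to0$ recovers Theorem 1.3.

**Remark 1.7.** The factor $2$ cannot be replaced by a number smaller than $\pi/2$, even when $X=\mathbb R$. This is shown in Appendix A.

One consequence is that the point tolerates random noise, with no union bound over the planks and no assumption on tails.

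**Corollary 1.8.** *Let $x$ be given by Theorem 1.6 with all $w_i=w$. Let $Z$ be a random vector with $\mathbb E\,g(Z)^2\le\sigma^2$ for every $g\in B_{X^*}$. With probability at least $1-\sigma^2/w^2$, the segment $[x,x+Z]$ meets none of the planks.*

A second consequence is a version of Theorem 1.4 for arbitrary affine hyperplanes in $L_p$.

**Theorem 1.9.** *Let $1<p<\infty$ and $q=\max\{p,p'\}$. Let $f_1,\dots,f_m$ be norm-one functionals on $L_p$, let $b_i\in\mathbb R$, and let $w_i>0$ sum to one. There is $x$ with $\|x\|_p<1$ and*
$$
\left(\sum_{i=1}^m\left(\frac{w_i}{|f_i(x)-b_i|}\right)^q\right)^{1/q}\le2 .
$$
*For $p\le2$, no bound independent of $m$ holds with a smaller exponent.*

### 1.3 Planks that cover lattice points

Discrete plank problems usually concern coverings of lattice points by hyperplanes; see the survey [9]. Here the planks may have positive width.

Let $K=-K$ be a convex body in $\mathbb R^n$ and let $\Lambda$ be a lattice of full rank. The last successive minimum $\lambda_n=\lambda_n(K,\Lambda)$ is the least $\lambda$ for which $\lambda K$ contains $n$ linearly independent lattice vectors.

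Suppose that $m$ planks cover $K\cap\Lambda$. Theorem 1.3 and rounding to the nearest lattice point show that their relative widths sum to at least $1-O(mn\lambda_n)$. The product $mn$ can be replaced by a sum.

**Theorem 1.10.** *If $K\cap\Lambda$ is covered by $m$ planks whose widths relative to $K$ are $r_1,\dots,r_m$, then*
$$
\sum_{i=1}^m r_i>1-(16m+n)\lambda_n .
$$

Appendix B shows that neither $m$ nor $n$ can be replaced by a quantity of smaller order.

*Notation.* We write $B_{X^*}$ for the closed unit ball of $X^*$, $p'$ for the exponent conjugate to $p$, and $(e_j)$ for the standard basis. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

## 2 Proofs: robust avoidance

The proof of Theorem 1.6 consists of a Euclidean statement and a choice of Euclidean structure.

The Euclidean statement is a smooth variant of Bang's lemma [4], which maximizes a quadratic form over signs. A convex function whose second derivative decays like $t^{-2}$ also appears, in a different role, in Nazarov's use of Bang's method [16]. Here we maximize over points and read the conclusion from the Hessian.

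**Proposition 2.1.** *Let $v_1,\dots,v_m$ be unit vectors in a finite-dimensional Euclidean space $(H,|\cdot|)$, and let $c_i\in\mathbb R$, $r_i\ge0$ and $w_i>0$. There is a point*
$$
x=\sum_{i=1}^m\theta_iv_i,\qquad|\theta_i|<r_i+2w_i,
$$
*for which the numbers $\delta_i=|\langle v_i,x\rangle-c_i|-r_i$ satisfy $\delta_i\ge w_i$ and*
$$
\sum_{i=1}^m\frac{w_i^2}{\delta_i^2}\langle v_i,y\rangle^2\le|y|^2\qquad(y\in H). \tag{2.1}
$$

**Proof.** Let $\phi_i$ be the even $C^2$ function on $\mathbb R$ with $\phi_i(0)=\phi_i'(0)=0$ and
$$
\phi_i''(t)=\begin{cases}1,&|t|\le r_i+w_i,\\[2pt] w_i^2/(|t|-r_i)^2,&|t|\ge r_i+w_i.\end{cases}
$$
Then $\phi_i''>0$ everywhere, and
$$
|\phi_i'(t)|<\int_0^\infty\phi_i''=r_i+2w_i .
$$
Put $t_i(x)=\langle v_i,x\rangle-c_i$ and
$$
\Phi(x)=\sum_{i=1}^m\phi_i(t_i(x))-\frac{|x|^2}{2}.
$$
Each $\phi_i$ is Lipschitz, so $\Phi$ attains its maximum. At every maximizer the gradient vanishes and the Hessian is negative semidefinite. That is,
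$$
x=\sum_{i=1}^m\phi_i'(t_i(x))\,v_i,\qquad
\sum_{i=1}^m\phi_i''(t_i(x))\langle v_i,y\rangle^2\le|y|^2\quad(y\in H). \tag{2.2}
$$

Among the maximizers, choose $x$ with the largest number of indices $i$ satisfying $|t_i(x)|\ge r_i+w_i$. We claim that every index satisfies this.

Suppose that $|t_k(x)|<r_k+w_k$. Taking $y=v_k$ in (2.2) gives
$$
1+\sum_{i\ne k}\phi_i''(t_i(x))\langle v_i,v_k\rangle^2\le1 ,
$$
so $v_k$ is orthogonal to every other $v_i$. Hence only $t_k$ changes along the line $x+sv_k$.

The function $s\mapsto\Phi(x+sv_k)$ has derivative zero at $s=0$. Its second derivative is $\phi_k''(t_k(x)+s)-1$, which vanishes while $|t_k(x)+s|\le r_k+w_k$. The function is therefore constant on that interval. An endpoint of the interval gives a maximizer with one more index of the required kind, which is a contradiction.

Thus $\delta_i\ge w_i$ and $\phi_i''(t_i(x))=w_i^2/\delta_i^2$ for every $i$. The proposition follows from (2.2), with $\theta_i=\phi_i'(t_i(x))$. ∎

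The idea of reducing a general norm to Bang's Euclidean setting is Ball's [2]. We carry out the reduction by an extremal problem of John type. A closely related logarithmic objective is used in [18].

**Lemma 2.2.** *Let $E$ be a finite-dimensional normed space, let $f_1,\dots,f_m$ be norm-one functionals that span $E^*$, and let $p_i>0$ sum to one. There is a finitely supported probability measure $\mu$ on $B_{E^*}$ such that*
$$
\langle y,z\rangle=\int g(y)g(z)\,d\mu(g)
$$
*is an inner product with the following property. If $f_i=s_i\langle v_i,\cdot\rangle$ with $\langle v_i,v_i\rangle=1$ and $s_i>0$, then $s_i\ge1$ and*
$$
\sum_{i=1}^m p_i\,g(v_i)^2\le1\qquad\text{for every }g\in B_{E^*}. \tag{2.3}
$$

**Proof.** Identify $E$ and $E^*$ with $\mathbb R^n$, and let
$$
\mathcal Q=\operatorname{conv}\{gg^T:g\in B_{E^*}\}.
$$
This set is compact and contains positive definite matrices. Every $Q\in\mathcal Q$ satisfies $y^TQy\le\|y\|^2$. If $Q$ is positive definite, duality therefore gives $f_i^TQ^{-1}f_i\ge1$.

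On the positive definite elements of $\mathcal Q$, consider
$$
\Psi(Q)=\sum_{i=1}^m p_i\log\left(f_i^TQ^{-1}f_i\right).
$$
All terms are nonnegative, so each $f_i^TQ^{-1}f_i$ is bounded on a sublevel set of $\Psi$. Since the $f_i$ span, $Q^{-1}$ is bounded there as well. The sublevel sets are thus compact, and $\Psi$ has a minimizer $Q$.

Write $Q=\int gg^T\,d\mu(g)$ with $\mu$ finitely supported. Then
$$
\langle y,z\rangle=y^TQz,\qquad s_i^2=f_i^TQ^{-1}f_i\ge1,\qquad v_i=Q^{-1}f_i/s_i .
$$
For $g\in B_{E^*}$ and $0\le t<1$, the matrix $Q_t=(1-t)Q+tgg^T$ is a positive definite element of $\mathcal Q$, and
$$
\frac{d}{dt}\Big|_{t=0}f_i^TQ_t^{-1}f_i=-f_i^TQ^{-1}(gg^T-Q)Q^{-1}f_i=s_i^2\left(1-g(v_i)^2\right).
$$
Minimality gives $\sum_ip_i(1-g(v_i)^2)\ge0$, which is (2.3). ∎

**Proof of Theorem 1.6.** Pass to the quotient $E=X/\bigcap_i\ker f_i$. Its dual is isometric to the span of the $f_i$ in $X^*$. A point of $E$ whose norm is strictly below a given bound has a representative in $X$ with the same property. So it suffices to prove the theorem in $E$.

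Set
$$
R=\sum_{i=1}^m(r_i+2w_i),\qquad p_i=\frac{r_i+2w_i}{R}.
$$
Take $\mu$, $s_i$ and $v_i$ from Lemma 2.2; they do not depend on the $b_i$. Apply Proposition 2.1 in this Euclidean structure with $c_i=b_i/s_i$, and let $x=\sum_i\theta_iv_i$ be the resulting point.

To bound its norm, put $\eta=\max_i|\theta_i|/(r_i+2w_i)<1$. For $g\in B_{E^*}$, the Cauchy–Schwarz inequality and (2.3) give
$$
|g(x)|\le\eta R\sum_ip_i|g(v_i)|\le\eta R\Big(\sum_ip_i\,g(v_i)^2\Big)^{1/2}\le\eta R .
$$
Hence $\|x\|<R$.

Since $s_i\ge1$,
$$
d_i(x)=s_i|\langle v_i,x\rangle-c_i|-r_i\ge s_i\delta_i\ge w_i .
$$
It follows that $|f_i(y)|/d_i(x)\le|\langle v_i,y\rangle|/\delta_i$ for every $y$. Since $|y|^2=\int g(y)^2d\mu(g)$, inequality (2.1) now gives (1.4). ∎

## 3 Proofs: planks and lattice points

The external input in this section is the solution of the Komlós conjecture by Guo, Fang and Lu.

**Theorem 3.1** ([12]). *If $u_1,\dots,u_n\in\mathbb R^m$ satisfy $\|u_j\|_2\le1$, there are signs $\varepsilon_j\in\{-1,1\}$ with*
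$$
\Big\|\sum_j\varepsilon_ju_j\Big\|_\infty\le\kappa:=3\sqrt{2\pi}.
$$

We use only that $\kappa<8$. The elementary proof of Karingula and Lovett [13] gives the constant $36$, which would change only the numerical constants in Theorems 1.5 and 1.10.

The passage from signs to rounding is the argument of Lovász, Spencer and Vesztergombi [14].

**Lemma 3.2.** *Let $u_j$ be as in Theorem 3.1 and let $\xi\in\mathbb R^n$. There are $k_j\in\{\lfloor\xi_j\rfloor,\lceil\xi_j\rceil\}$ with $\|\sum_j(k_j-\xi_j)u_j\|_\infty\le\kappa$.*

**Proof.** Let $D=\prod_j[\lfloor\xi_j\rfloor,\lceil\xi_j\rceil]$, and consider a point of $D\cap2^{-N}\mathbb Z^n$ with $N\ge1$. Apply Theorem 3.1 to the coordinates with an odd numerator, and add $2^{-N}\varepsilon_j$ to each of them. The new point lies in $D\cap2^{-(N-1)}\mathbb Z^n$. The corresponding combination of the $u_j$ has moved by at most $2^{-N}\kappa$ in the maximum norm.

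Iterating, we reach an integer point of $D$ with total error at most $\kappa$. Finally, approximate $\xi$ by dyadic points of $D$. Since $D$ has finitely many integer points, one of them serves for a whole subsequence, and the bound passes to the limit. ∎

Robust avoidance supplies exactly the hypothesis of this lemma.

**Lemma 3.3.** *Let $y_1,\dots,y_n\in X$ have norm at most $\lambda$. Suppose that $x=\sum_j\xi_jy_j$ lies outside the planks and satisfies (1.2) with all $w_i=8\lambda$. Then there are $k_j\in\{\lfloor\xi_j\rfloor,\lceil\xi_j\rceil\}$ such that $z=\sum_jk_jy_j$ lies outside the planks.*

**Proof.** By (1.2), the vectors
$$
u_j=\left(\frac{8f_i(y_j)}{d_i(x)}\right)_{i\le m}
$$
have Euclidean norm at most one. Choose the $k_j$ by Lemma 3.2. For every $i$,
$$
|f_i(z-x)|\le\frac\kappa8\,d_i(x)<d_i(x),
$$
and so $d_i(z)>0$. ∎

**Proof of Theorem 1.10.** Let $X$ be $\mathbb R^n$ with unit ball $K$. A plank of relative width $r_i$ has the form $P_i$ for some norm-one functional $f_i$. Choose linearly independent $y_1,\dots,y_n\in\Lambda$ of norm at most $\lambda_n$.

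Theorem 1.6 with $w_i=8\lambda_n$ gives a point $x$ outside the planks that satisfies (1.2) and
$$
\|x\|<\sum_ir_i+16m\lambda_n .
$$
Expand $x$ in the basis $(y_j)$. Lemma 3.3 gives $z\in\Lambda$ outside the planks with $\|z-x\|\le n\lambda_n$. The planks cover $K\cap\Lambda$, so
$$
1<\|z\|<\sum_ir_i+(16m+n)\lambda_n .\qquad∎
$$

### 3.1 Removing the dimension in $\ell_1^n$

In $\ell_1^n$ the real point can be made sparse before it is rounded. This replaces $n$ by $m$.

**Proof of Theorem 1.5.** Rescale $a_i$ and $b_i$ so that $\|a_i\|_\infty=1$. Apply Theorem 1.6 in $\ell_1^n$ with $f_i=\langle a_i,\cdot\rangle$ and $w_i=8$. This gives a point $x_0$ outside the planks that satisfies (1.2) and $\|x_0\|_1<\sum_ir_i+16m$.

Let $A$ be the matrix with rows $a_i$. Among all $x$ with $Ax=Ax_0$ and $\|x\|_1\le\|x_0\|_1$, choose one with the smallest support $J$. We claim that $|J|\le m$.

Otherwise there is $h\ne0$ supported on $J$ with $Ah=0$. After replacing $h$ by $-h$ if necessary,
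$$
\sum_{j\in J}\operatorname{sign}(x_j)h_j\le0 .
$$
Some term of this sum is negative. So, as $t$ increases from $0$, a coordinate of $x+th$ indexed by $J$ eventually vanishes. Until that first happens, the $\ell_1$-norm does not increase. This contradicts the choice of $x$.

The distances $d_i$ depend only on $Ax$, so $x$ also lies outside the planks and satisfies (1.2). Lemma 3.3 with $y_j=e_j$ and $\lambda=1$ gives $z\in\mathbb Z^n$ outside the planks. It is supported on $J$, and $\|z-x\|_1\le|J|\le m$. ∎

## 4 Proofs: applications

Both applications use the measure $\mu$ in (1.4), and not only inequality (1.2).

### 4.1 Stability under noise

**Proof of Corollary 1.8.** If $[x,x+Z]$ meets $P_i$, then $|f_i(Z)|\ge d_i(x)$. By Markov's inequality and (1.4), the probability that this happens for some $i$ is at most
$$
\mathbb E\sum_{i=1}^m\frac{f_i(Z)^2}{d_i(x)^2}\le\frac1{w^2}\int\mathbb E\,g(Z)^2\,d\mu(g)\le\frac{\sigma^2}{w^2}.\qquad∎
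$$

### 4.2 Strong polarization in $L_p$

Put $s=\min\{p,p'\}$, the exponent conjugate to $q$.

**Lemma 4.1.** *Let $\mu_k>0$ and $u_k\in\mathbb R^m$ be finite families with $\sum_k\mu_ku_ku_k^T\preceq I$. For all $z_1,\dots,z_m\in L_p$,*
$$
\Big(\sum_k\mu_k\Big\|\sum_iu_k(i)z_i\Big\|_p^2\Big)^{1/2}\le\Big(\sum_i\|z_i\|_p^s\Big)^{1/s}.
$$

**Proof.** For $p=s=2$, integrate the pointwise bound $\sum_k\mu_k|\sum_iu_k(i)z_i|^2\le\sum_i|z_i|^2$. For $p\in\{1,\infty\}$ and $s=1$, use the triangle inequality and $\sum_k\mu_ku_k(i)^2\le1$.

These bounds also hold for complex-valued functions. The Riesz–Thorin theorem for mixed norms [8] interpolates between $(p,s)=(2,2)$ and $(1,1)$ to give $s=p$. Interpolation between $(2,2)$ and $(\infty,1)$ gives $s=p'$. ∎

**Proof of Theorem 1.9.** Apply Theorem 1.6 with $r_i=0$ and margins $w_i/2$. We obtain $x$ with $\|x\|_p<1$ and a measure $\mu=\sum_k\mu_k\delta_{g_k}$. Set
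$$
\alpha_i=\frac{w_i}{2|f_i(x)-b_i|},\qquad Ty=(\alpha_if_i(y))_{i\le m}.
$$
We must show that $\|\alpha\|_q\le1$.

Choose unit vectors $y_i\in L_p$ with $f_i(y_i)=1$. Given $c\in\mathbb R^m$, define $S:\mathbb R^m\to L_p$ by $Se_i=c_iy_i$. Put
$$
h_k=S^*g_k,\qquad M=\sum_k\mu_kh_kh_k^T .
$$
Inequality (1.4) gives $(TS)^T(TS)\preceq M$. The trace of a matrix is at most the sum of its singular values, so
$$
\sum_ic_i\alpha_i=\operatorname{tr}(TS)\le\operatorname{tr}M^{1/2}.
$$

Let $u_k=M^{-1/2}h_k$, with the inverse taken on the range of $M$. Then $\sum_k\mu_ku_ku_k^T\preceq I$, and by Lemma 4.1,
$$
\operatorname{tr}M^{1/2}=\sum_k\mu_k\langle u_k,h_k\rangle=\sum_k\mu_k\,g_k(Su_k)\le\Big(\sum_k\mu_k\|Su_k\|_p^2\Big)^{1/2}\le\|c\|_s .
$$
Since $c$ is arbitrary, $\|\alpha\|_q\le1$.

For the last assertion, let $p\le2$ and take the coordinate functionals on $\ell_p^m$, with $b_i=0$ and $w_i=1/m$. If $\|x\|_p\le1$ and $t>0$, convexity of $u\mapsto u^{-t/p}$ gives
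$$
\sum_i\left(\frac{w_i}{|x_i|}\right)^t\ge m^{1-t/p'} .
$$
This is unbounded in $m$ when $t<p'=q$. ∎

## 5 Concluding Remarks

### 5.1 Why margins are not enough

One could use Proposition 2.1 only through the inequalities $\delta_i\ge w_i$, and then round by Banaszczyk's theorem. That requires $w_i$ to be of order $\sqrt{\log m}$ lattice steps, and gives $m\sqrt{\log m}$ in place of $m$ in Theorems 1.5 and 1.10.

A better rounding theorem would not repair this argument. In $\ell_2^k$, let $x=(\tfrac12,\dots,\tfrac12)$ and consider the $m=2^k$ hyperplanes
$$
\{y:\langle\varepsilon,y-x\rangle=k/2\},\qquad\varepsilon\in\{-1,1\}^k .
$$
Each is at distance $\tfrac12\sqrt{\log_2m}$ from $x$. Nevertheless, every rounding $x+\varepsilon/2$ of $x$ lies on one of them.

> The logarithm has to be removed when the real point is chosen, before any rounding takes place.

### 5.2 What remains open

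Theorem 1.6 controls the norm of $x$ and does not prescribe its signs. It therefore does not reach Bang's affine plank conjecture for non-symmetric bodies, for which [3] gives the lower bound $2/(1+\sqrt n)$.

Similarly, Theorem 1.5 controls $\|z\|_1$ but does not keep the coordinates of $z$ in $\{0,1\}$. So it does not prove that slicing all edges of the $n$-cube requires $\Omega(n)$ hyperplanes, and it does not improve the bound $\Omega(n/\log n)$ of Wang and Zhang [17] (see also the account in [7]). Earlier bounds appear in [5, 18, 19].

Finally, the best factor in Theorem 1.6 lies between $\pi/2$ and $2$, and we do not know its value.

## A Proof of Remark 1.7

Let $0<\gamma<\pi/2$ and choose $h$ with $2\gamma<h<\pi$. On $X=\mathbb R$, take
$$
f_i(x)=x,\qquad r_i=0,\qquad w_i=1,\qquad b_i=h\left(i-\frac{m+1}2\right).
$$
If $|x|\le\gamma m$, then at least $(\tfrac12-\gamma/h)m-1$ of the $b_i$ lie on each side of $x$.

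For every non-integer $u$,
$$
\sum_{k\in\mathbb Z}\frac1{(u-k)^2}=\frac{\pi^2}{\sin^2\pi u}\ge\pi^2 .
$$
Hence, uniformly in $|x|\le\gamma m$,
$$
\sum_{i=1}^m\frac1{(x-b_i)^2}\ge\frac{\pi^2}{h^2}-O(1/m).
$$
The right-hand side exceeds $1$ for large $m$. So (1.4) fails at every point of norm at most $\gamma\sum_iw_i$. ∎

## B The error terms in Theorem 1.10

(1) *The term $m\lambda_n$.* Let $n=1$, $\Lambda=\mathbb Z$ and $K=[-k,k]$, so that $\lambda_1=1/k$. The lattice points of $K$ are covered by $m=2k+1$ planks of width zero. Letting $k\to\infty$ shows that the coefficient of $m\lambda_n$ cannot be smaller than $1/2$.

(2) *The term $n\lambda_n$.* Let $\Lambda=\mathbb Z^n$, $u=(\tfrac12,\dots,\tfrac12)$ and
$$
K=\operatorname{conv}\left\{\pm u,\ \pm\tfrac n8e_1,\dots,\pm\tfrac n8e_n\right\}.
$$
Then $\lambda_n\le8/n$, and the functional $f(x)=\frac2n\sum_jx_j$ has maximum $1$ on $K$.

Every $z\in K\cap\mathbb Z^n$ can be written as $z=tu+y$ with $|t|\le1$ and $\|y\|_1\le n/8$. The $\ell_1$-distance from $tu$ to $\mathbb Z^n$ is $n|t|/2$, so $|t|\le1/4$. Therefore
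$$
|f(z)|\le|t|+\frac2n\|y\|_1\le\frac12 .
$$
A single plank of relative width $1/2$ thus covers $K\cap\mathbb Z^n$. Letting $n\to\infty$ shows that the coefficient of $n\lambda_n$ cannot be smaller than $1/16$.
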